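\documentclass[12pt, reqno]{amsproc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{subtheorem}[subsubsection]{Theorem}
\newtheorem{sublemma}[subsubsection]{Lemma}
\newtheorem{subcorollary}[subsubsection]{Corollary}
\newtheorem{subremark}[subsubsection]{Remark}
\numberwithin{equation}{section}

\newcommand\bC{\mathbb{C}}
\newcommand\bR{\mathbb{R}}
\newcommand\bZ{\mathbb{Z}}
\newcommand\ST{\mathbf{T}}
\newcommand\one{\mathbf{1}}
\newcommand\id{\mathrm{id}}
\newcommand\GL{\mathrm{GL}}
\newcommand\eps{\varepsilon}
\newcommand\Diff{\mathcal{D}}
\newcommand\Dfix{\mathcal{D}_{\mathrm{fix}}}
\newcommand\Fol{\mathcal{F}}
\newcommand\cE{\mathcal{E}}
\newcommand\cG{\mathcal{G}}
\newcommand\cK{\mathcal{K}}
\newcommand\cU{\mathcal{U}}
\newcommand\cV{\mathcal{V}}
\newcommand\Ci{\mathcal{C}^{\infty}}
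\newcommand\amatr[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title[Leaf preserving diffeomorphisms of the solid torus]
{Diffeomorphism groups of polar Morse-Bott foliations: a short proof of the
Khokhliuk--Maksymenko theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider the foliation of $S^1\times D^2$ by concentric tori and the central circle.
O.~Khokhliuk and S.~Maksymenko showed that its leaf preserving diffeomorphisms fixed on the boundary form a weakly contractible group.
We give a short proof that this group is contractible.
The group is identified with an open subset of a vector space, defined by a single inequality which becomes linear on the central circle.
Spheres in that subset are then filled by means of the Earle--Eells theorem for the $2$-torus.
The same argument gives the homotopy types of the full groups of leaf preserving diffeomorphisms of the solid torus and of lens spaces.
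\end{abstract}

\maketitle

\section{Introduction}

The homotopy types of diffeomorphism groups of closed surfaces are classical, \cite{Smale, EE, Gramain}, and in dimension $3$ they are known for large classes of manifolds, e.g.~\cite{Ivanov, Hatcher, HKMR}.
One may ask the same question about diffeomorphisms which respect a foliation.
For foliations with Reeb components it was studied by K.~Fukui and S.~Ushiki~\cite{FU, Fukui}.
For orbits of flows, S.~Maksymenko~\cite{M03} wrote an orbit preserving diffeomorphism as a shift along orbits by a smooth function, and used the convexity of the resulting set of functions.

A basic singular foliation with $2$-dimensional leaves is the foliation of the solid torus by concentric tori.
O.~Khokhliuk and S.~Maksymenko~\cite[Theorem~1.1.1]{KM} proved weak contractibility of the group of its leaf preserving diffeomorphisms fixed on the boundary.
They deform that group successively into four subgroups: a diffeomorphism is straightened on a collar, unlooped along the longitude, linearized near the central circle, and unlooped along the meridian.
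The last subgroup is compared with a loop space of the diffeomorphism group of the $2$-torus by a theorem from~\cite{KM20b}.
This scheme was adapted to the solid Klein bottle in~\cite{MKlein}, and diffeomorphisms permuting the leaves were treated in~\cite{MLens2}.
A second proof, \cite{MVB}, obtains the theorem from linearization and from local triviality of several fibrations between diffeomorphism groups, see also~\cite{KM20a}.

The proof given here requires no linearization, no chain of subgroups, and no fibration theorems.
It does not use any statement from the papers on foliations just listed.

\subsection{Main result}
Let
\[
    \ST=S^1\times D^2=\{(w,z)\in\bC^2 : |w|=1,\ |z|\le 1\},
    \qquad T^2=\partial\ST, \qquad C=S^1\times 0,
\]
and let $\Fol$ be the partition of $\ST$ into the \emph{leaves} $\{|z|=r\}$, $r\in[0,1]$.
We write $\Diff(M)$ for the diffeomorphism group of a manifold $M$, and $\Diff(\Fol)\subset\Diff(\ST)$ for the subgroup mapping every leaf onto itself.
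The subgroups of $\Diff(\ST)$ and $\Diff(\Fol)$ fixing $T^2$ pointwise are $\Dfix(\ST,T^2)$ and $\Dfix(\Fol,T^2)$.
Smooth means $\Ci$, and spaces of smooth maps carry the $\Ci$ topology.

\begin{subtheorem}[{cf.~\cite[Theorem~1.1.1]{KM}}]\label{th:main}
The group $\Dfix(\Fol,T^2)$ is contractible.
\end{subtheorem}

The two other principal results of~\cite{KM} follow by the same method.
A matrix $\amatr{a}{b}{c}{d}\in\GL(2,\bZ)$ acts on the group $T^2$ by $(w,u)\mapsto(w^au^b,w^cu^d)$.
Put
\[
    \cG=\left\{\amatr{\eps}{0}{m}{\delta} : m\in\bZ,\ \eps,\delta=\pm1\right\}.
\]
We regard $T^2\rtimes\cG$ as the subgroup of $\Diff(\Fol)$ formed by the maps
\begin{equation}\label{eq:affine}
    (w,z)\mapsto(c_1w^{\eps},\,c_2w^mz) \quad (\delta=1),
    \qquad
    (w,z)\mapsto(c_1w^{\eps},\,c_2w^m\bar z) \quad (\delta=-1),
\end{equation}
where $(c_1,c_2)\in T^2$.

\begin{subtheorem}[{cf.~\cite[Theorem~1.1.2]{KM}}]\label{th:solid}
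All of the inclusions
\[
    T^2\rtimes\cG\subset\Diff(\Fol)\subset\Diff(\ST),
    \qquad
    \{\id\}\subset\Dfix(\Fol,T^2)\subset\Dfix(\ST,T^2)
\]
are homotopy equivalences.
\end{subtheorem}

Let $L_{p,q}$ be the lens space glued from two copies of $\ST$ by a matrix $\Xi=\amatr{\mu}{p}{\nu}{q}\in\GL(2,\bZ)$ with $p\ge0$.
The two copies of $\Fol$ form its \emph{polar} foliation $\Fol_{p,q}$, whose group of leaf preserving diffeomorphisms is denoted by $\Diff(\Fol_{p,q})$.
Put $\cG_{p,q}=\cG\cap\Xi^{-1}\cG\,\Xi$.

\begin{subtheorem}[{cf.~\cite[Theorem~1.1.3]{KM}}]\label{th:lens}
There is a natural inclusion $T^2\rtimes\cG_{p,q}\subset\Diff(\Fol_{p,q})$, and it is a homotopy equivalence.
Thus each path component of $\Diff(\Fol_{p,q})$ has the homotopy type of $T^2$, and
\[
    \pi_0\Diff(\Fol_{p,q})\cong\cG_{p,q}\cong
    \begin{cases}
        \cG, & p=0,\\
        \bZ_2\oplus\bZ_2, & p=1,2,\\
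        \bZ_2, & p>2.
    \end{cases}
\]
For $p>2$ and $q^2\not\equiv\pm1 \pmod p$ the inclusion $\Diff(\Fol_{p,q})\subset\Diff(L_{p,q})$ is also a homotopy equivalence.
\end{subtheorem}

The idea of the proof is that the leaves are the orbits of $T^2$.
Every element of $\Dfix(\Fol,T^2)$ turns out to have the form $(w,z)\mapsto(e^{ia}w,e^{ib}z)$ with functions $a,b$ that are smooth on all of $\ST$.
Such a map is a diffeomorphism exactly when its Jacobian is positive, and on $C$ this is a convex condition on $(a,b)$.
So the linear contraction of $(a,b)$ to zero works near the singular leaf.
It has to be corrected only on regular leaves, where the Earle--Eells theorem applies.

\begin{subremark}\rm
Several ingredients have earlier sources.
Shift functions are taken from~\cite{M03}, and Jacobians of shifts along several flows are computed in~\cite{M05}.
Lemma~\ref{lm:division} below is essentially the case of the rotation flow in~\cite{M03}; we prove it directly by the Cayley transform.
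For equivariant diffeomorphisms of torus actions a similar representation is due to A.~Haefliger, E.~Salem and G.~Schwarz, see~\cite{HS}.
Convexity on the central circle also underlies the unlooping steps of~\cite{KM}, and the Earle--Eells theorem is used at the last step of that proof.
Note also that the methods of~\cite{KM, MVB} apply to foliations which, unlike ours, are not given by a torus action.
\end{subremark}

\subsection*{Structure of the paper}
Section~\ref{sect:prelim} states the two classical theorems that we need and introduces shifts.
In Section~\ref{sect:division} we show that leaf preserving diffeomorphisms have smooth shift functions.
Theorem~\ref{th:main} is proved in Section~\ref{sect:proof}.
Sections~\ref{sect:solid} and~\ref{sect:lens} contain the proofs of Theorems~\ref{th:solid} and~\ref{th:lens}.

\section{Preliminaries}\label{sect:prelim}

Throughout, $\one=(1,1)$ is the unit of $T^2$, and $\|\cdot\|_k$ is the $\mathcal{C}^k$ norm.

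\subsection{Two classical theorems}

\begin{subtheorem}[Earle--Eells~\cite{EE}, see also~\cite{Gramain}]\label{th:EE}
The group of diffeomorphisms of $T^2$ which fix $\one$ and are homotopic to the identity is contractible.
\end{subtheorem}

\begin{subtheorem}[{Palais~\cite[Theorem~15]{Palais}}]\label{th:Palais}
A weakly contractible open subset of a Fr\'echet space is contractible.
\end{subtheorem}

The second one serves only to pass from weak contractibility to contractibility.

\subsection{Shifts along orbits of the torus}
Let $T^2$ act smoothly on a compact connected manifold $M$, and let $X$, $Y$ be the vector fields generating the actions of its two factors.
The main examples are $M=T^2$ and $M=\ST$ with coordinatewise multiplication.
There, in the coordinates $w=e^{is}$, $z=re^{i\phi}$, we have $X=\partial/\partial s$ and $Y=\partial/\partial\phi$.
Note that $Y=0$ on $C$.

For $\alpha=(a,b)\in\Ci(M,\bR^2)$ write $e^{i\alpha}=(e^{ia},e^{ib})\colon M\to T^2$.
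Define the \emph{shift} $h_\alpha\colon M\to M$ and the function $J(\alpha)\colon M\to\bR$ by
\[
    h_\alpha(x)=e^{i\alpha(x)}\cdot x,
    \qquad
    J(\alpha)=(1+Xa)(1+Yb)-(Ya)(Xb).
\]

We will use the following standard lifting property of the covering $\bR^2\to T^2$.
\begin{itemize}
\item[(L)]
If a smooth map $\tau\colon M\to T^2$ sends a base point to $\one$ and induces zero on $H_1$, then $\tau=e^{i\alpha}$ for a unique smooth $\alpha$ vanishing at that point.
This $\alpha$ depends continuously on $\tau$, since $i\,d\alpha=\tau^{-1}d\tau$.
\end{itemize}

\begin{sublemma}\label{lm:jacobian}
Let $M=T^2$ or $M=\ST$.
Then $h_\alpha$ is a diffeomorphism if and only if $J(\alpha)>0$ everywhere.
\end{sublemma}
\begin{proof}
Off $C$ the map $h_\alpha$ keeps $r$ and sends $(s,\phi)$ to $(s+a,\phi+b)$.
Hence its Jacobian with respect to a $T^2$-invariant volume form equals $J(\alpha)$, and by continuity this also holds on $C$.
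The maps $h_{t\alpha}$, $t\in[0,1]$, preserve the boundary and the interior of $M$, so $h_\alpha$ has degree $1$.
Therefore, if $h_\alpha$ is a diffeomorphism, then $J(\alpha)>0$.
Conversely, if $J(\alpha)>0$, then $h_\alpha$ is a covering map of degree $1$.
\end{proof}

\begin{subcorollary}\label{cor:V}
The set $\cV=\{\beta\in\Ci(T^2,\bR^2) : J(\beta)>0\}$ is contractible.
\end{subcorollary}
\begin{proof}
By Lemma~\ref{lm:jacobian} and by (L), applied to $\tau(x)=h(x)x^{-1}$, the map $\beta\mapsto h_\beta$ is a homeomorphism of $\{\beta\in\cV:\beta(\one)=0\}$ onto the group of Theorem~\ref{th:EE}.
Adding a constant to $\beta$ does not change $J(\beta)$, so $\cV$ is homeomorphic to the product of that group with $\bR^2$.
\end{proof}

\section{Existence of shift functions}\label{sect:division}

\subsection{Division lemma}

\begin{sublemma}\label{lm:division}
Let $g\colon\ST\to\bC$ be a smooth function such that $|g(w,z)|=|z|$ and the maps $g(w,\cdot)\colon S^1\to S^1$ have degree $1$.
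Then $g/z$ extends to a smooth map $\ST\to S^1$, which depends continuously on $g$.
\end{sublemma}
\begin{proof}
\emph{Smoothness.}
Fix $(w_0,0)\in C$, and let $\Lambda$ be the differential of $g(w_0,\cdot)$ at $0$.
The circle maps $u\mapsto g(w_0,ru)/r$, $r\in(0,1]$, have degree $1$ and tend uniformly to $\Lambda|_{S^1}$ as $r\to0$.
So $\Lambda$ is a rotation.
After dividing $g$ by a constant of modulus $1$ we may assume that $\Lambda=\id$.

Write $g+z=\zeta_1+i\zeta_2$ and $g-z=v_1+iv_2$.
By the inverse function theorem, $(w,\zeta_1,\zeta_2)$ are coordinates near $(w_0,0)$.
Moreover,
\[
    v_1\zeta_1+v_2\zeta_2=|g|^2-|z|^2=0.
\]
Hence $v_2$ vanishes on $\{\zeta_1=0\}$, and Hadamard's lemma gives $v_2=c\,\zeta_1$ for a smooth real function $c$.
The same identity then gives $v_1=-c\,\zeta_2$.
Thus $g-z=ic\,(g+z)$, that is,
\[
    g=z\,\frac{1+ic}{1-ic}
\]
near $(w_0,0)$.
The fraction is smooth and has modulus $1$.

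\emph{Continuity.}
It suffices to show that $\|\kappa\|_k\le \mathrm{const}\cdot\|z\kappa\|_{2k+1}$ for every smooth $\kappa\colon\ST\to\bC$, and to apply this to the difference of two quotients.
Let $\psi$ be a partial derivative of $\kappa$ of order $j\le k$ in the coordinates $s$, $\operatorname{Re}z$, $\operatorname{Im}z$.
For each coordinate derivative $\partial$ we have
\[
    z^{j+2}\,\partial\psi=z\,\partial(z^{j+1}\psi)-(j+1)(\partial z)\,z^{j+1}\psi .
\]
By induction on $j$, therefore, $z^{j+1}\psi$ is obtained from $z\kappa$ by a differential operator of order $\le j$ with polynomial coefficients.
Since $z^{j+1}\psi$ vanishes on $C$ together with its derivatives of order $\le j$, Taylor's formula yields
\[
    |z^{j+1}\psi|
    \le \mathrm{const}\cdot|z|^{j+1}\,\|z^{j+1}\psi\|_{j+1}
    \le \mathrm{const}\cdot|z|^{j+1}\,\|z\kappa\|_{2j+1}.
\]
Dividing by $|z|^{j+1}$ we get the required estimate.
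\end{proof}

\subsection{A global chart}
Let $\cK$ be the group of all $h\in\Diff(\Fol)$ which fix $\one$ and induce the identity on $H_1(T^2)$.
It contains $\Dfix(\Fol,T^2)$.
Let $\cE$ be the Fr\'echet space of smooth maps $\ST\to\bR^2$ vanishing on $T^2$, and put
\[
    \cU=\{\alpha\in\Ci(\ST,\bR^2) : \alpha(\one)=0,\ J(\alpha)>0\},
    \qquad
    \cU_{\mathrm{fix}}=\cU\cap\cE.
\]

\begin{subcorollary}\label{cor:chart}
The map $\alpha\mapsto h_\alpha$ is a homeomorphism $\cU\to\cK$, and it takes $\cU_{\mathrm{fix}}$ onto $\Dfix(\Fol,T^2)$.
\end{subcorollary}
\begin{proof}
This map is continuous, and it takes values in $\cK$ by Lemma~\ref{lm:jacobian}.
Conversely, let $h=(g_1,g_2)\in\cK$.
By Lemma~\ref{lm:division} applied to $g_2$, the map $\tau=(g_1/w,\,g_2/z)\colon\ST\to T^2$ is smooth and depends continuously on $h$.
It is the only continuous map with $h(x)=\tau(x)\cdot x$.
On $T^2$ we have $\tau(x)=h(x)x^{-1}$, so $\tau$ induces zero on $H_1(T^2)$, and hence on its quotient $H_1(\ST)$.
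By (L), $h=h_\alpha$ for a unique $\alpha$ with $\alpha(\one)=0$, and $\alpha$ depends continuously on $h$.
By Lemma~\ref{lm:jacobian}, $\alpha\in\cU$.

Finally, $h_\alpha$ is fixed on $T^2$ if and only if $\alpha(T^2)\subset2\pi\bZ^2$.
As $T^2$ is connected and $\alpha(\one)=0$, this means that $\alpha\in\cE$.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}\label{sect:proof}

For $\alpha\in\Ci(\ST,\bR^2)$ and $r\in[0,1]$ define $\alpha_r\in\Ci(T^2,\bR^2)$ by $\alpha_r(w,u)=\alpha(w,ru)$.
It depends continuously on $(\alpha,r)$.
The map $(w,u)\mapsto(w,ru)$ is $T^2$-equivariant, also for $r=0$, so $J(\alpha_r)(w,u)=J(\alpha)(w,ru)$.
Therefore
\begin{equation}\label{eq:leafwise}
    J(\alpha)>0 \quad\Longleftrightarrow\quad \alpha_r\in\cV \ \text{ for all } r.
\end{equation}
Since $Y=0$ on $C$, we have there $J(t\alpha)=1+tXa=(1-t)+tJ(\alpha)$.
Therefore
\begin{equation}\label{eq:convex}
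    \alpha_0\in\cV \quad\Longrightarrow\quad t\alpha_0\in\cV \ \text{ for all } t\in[0,1].
\end{equation}

The set $\cU_{\mathrm{fix}}$ is open in $\cE$ and contains $0$.
Let $B$ be the closed unit ball in $\bR^{d}$, $d\ge1$.
By Corollary~\ref{cor:chart} and Theorem~\ref{th:Palais}, it suffices to \emph{extend every continuous map $f\colon\partial B\to\cU_{\mathrm{fix}}$ to a continuous map $B\to\cU_{\mathrm{fix}}$}.

\medskip
(1) \emph{The cone.}
Extend $f$ to a continuous map $F\colon B\to\cE$ by $F(ty)=tf(y)$, where $y\in\partial B$ and $t\in[0,1]$.
Then $F(x)_r\in\cV$ for every $(x,r)$ in the sphere $\partial(B\times[0,1])$.
Indeed, for $x\in\partial B$ this holds by~\eqref{eq:leafwise}, for $r=0$ by~\eqref{eq:convex}, and for $r=1$ because $F(x)_1=0$.

\medskip
(2) \emph{A correction continuous in $r$.}
By Corollary~\ref{cor:V} there is a continuous map $\Phi\colon B\times[0,1]\to\cV$ equal to $F(x)_r$ on that sphere.
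So the continuous map
\[
    \Delta\colon B\times[0,1]\to\Ci(T^2,\bR^2),
    \qquad
    \Delta(x,r)=\Phi(x,r)-F(x)_r,
\]
vanishes for $x\in\partial B$, for $r=0$, and for $r=1$.

\medskip
(3) \emph{A correction smooth in $r$.}
The image of $\Phi$ is compact and $\cV$ is open in the $\mathcal{C}^1$ norm.
Hence there is $\eta>0$ such that $\beta\in\cV$ whenever $\|\beta-\Phi(x,r)\|_1<\eta$ for some $(x,r)$.
By uniform continuity, choose $n$ such that
\[
    \|\Delta(x,r)-\Delta(x,r')\|_1<\eta
    \qquad\text{for all } x\in B \text{ and } |r-r'|\le\tfrac1n .
\]
Take a smooth partition of unity $\rho_0,\dots,\rho_n$ on $[0,1]$ with $\operatorname{supp}\rho_j\subset\bigl(\frac{j-1}{n},\frac{j+1}{n}\bigr)$, and define $G(x)\colon\ST\to\bR^2$ by
\begin{equation}\label{eq:G}
    G(x)_r=F(x)_r+\sum_{j}\rho_j(r)\,\Delta\bigl(x,\tfrac jn\bigr).
\end{equation}
The term with $j=0$ is zero.
Each of the other terms is the function $\rho_j(|z|)\,\Delta(x,\frac jn)(w,z/|z|)$, which vanishes near $C$ and is therefore smooth on $\ST$.
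Thus $G\colon B\to\Ci(\ST,\bR^2)$ is well defined and continuous, and $G=f$ on $\partial B$.
Moreover,
\[
    \|G(x)_r-\Phi(x,r)\|_1
    \le\sum_j\rho_j(r)\,\bigl\|\Delta\bigl(x,\tfrac jn\bigr)-\Delta(x,r)\bigr\|_1<\eta .
\]
Hence $G(x)_r\in\cV$ for all $r$, and $J(G(x))>0$ by~\eqref{eq:leafwise}.

\medskip
Finally, $G(x)_1=F(x)_1+\Delta(x,1)=0$.
So $G$ maps $B$ into $\cU_{\mathrm{fix}}$, and Theorem~\ref{th:main} is proved.
\qed

\section{Diffeomorphisms of the solid torus}\label{sect:solid}

\subsection{Proof of Theorem~\ref{th:solid}}
For $h\in\Diff(\Fol)$ let $A_h\in\GL(2,\bZ)$ be its action on $H_1(T^2)=\bZ^2$.
It preserves the kernel of $H_1(T^2)\to H_1(\ST)$, which is generated by $(0,1)$, and $\cG$ is exactly the stabilizer of this subgroup.
So $A_h\in\cG$.
Let $\gamma_h\in T^2\rtimes\cG$ be the map~\eqref{eq:affine} with matrix $A_h$ and with $(c_1,c_2)=h(\one)$.
Then $h\mapsto(\gamma_h,\gamma_h^{-1}\circ h)$ is a homeomorphism
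\begin{equation}\label{eq:split}
    \Diff(\Fol)\cong(T^2\rtimes\cG)\times\cK ,
\end{equation}
which takes $T^2\rtimes\cG$ onto $(T^2\rtimes\cG)\times\{\id\}$.

We claim that $\cK\cong\cU$ is contractible.
Given $f\colon\partial B\to\cU$, form the cone $F(ty)=tf(y)$.
By~\eqref{eq:leafwise} and~\eqref{eq:convex}, $F(x)_r\in\cV$ when $x\in\partial B$ or $r=0$.
These pairs $(x,r)$ form a retract of $B\times[0,1]$, so there is a continuous $\Phi\colon B\times[0,1]\to\cV$ equal to $F(x)_r$ on them.
Step~(3) of Section~\ref{sect:proof} uses the vanishing of $\Delta$ only on this set.
It gives an extension $G$ of $f$ with $J(G(x))>0$, and then $x\mapsto G(x)-G(x)(\one)$ is an extension with values in $\cU$.
The claim follows from Theorem~\ref{th:Palais}.

Thus $T^2\rtimes\cG\subset\Diff(\Fol)$ is a homotopy equivalence.
The comparison with the groups of all diffeomorphisms rests, as in~\cite{KM}, on the known facts that $\Dfix(\ST,T^2)$ is contractible and $T^2\rtimes\cG\subset\Diff(\ST)$ is a homotopy equivalence, \cite{Ivanov, Hatcher}.
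Together with Theorem~\ref{th:main} they give the remaining assertions.
\qed

\section{Diffeomorphisms of lens spaces}\label{sect:lens}

\subsection{Polar foliations as orbit foliations}
Write $L=L_{p,q}=\ST\cup\ST'$, where $x\in\partial\ST$ is identified with $\Xi(x)\in\partial\ST'$, and the smooth structure comes from the radial collars.
Let $T^2$ act on $\ST$ as before and on $\ST'$ through the automorphism $\Xi$.
This is a smooth action on $L$ whose orbits are the leaves of $\Fol_{p,q}$.
They are the images of the equivariant maps $\sigma_r\colon T^2\to L$, $r\in[0,2]$,
\[
    \sigma_r(w,u)=
    \begin{cases}
        (w,ru)\in\ST, & r\le1,\\
        (w',(2-r)u')\in\ST', \ \text{ where } (w',u')=\Xi(w,u), & r\ge1.
    \end{cases}
\]
These maps identify $T^2\times(0,2)$ with the complement of the two central circles.
Consequently, Lemma~\ref{lm:jacobian} and its proof hold for $M=L$, and~\eqref{eq:leafwise} holds for $\alpha_r=\alpha\circ\sigma_r$, $r\in[0,2]$.

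For $c\in T^2$ and $A\in\cG_{p,q}$ consider the map $\sigma_r(x)\mapsto\sigma_r(c\cdot A(x))$.
It is smooth on $T^2\times(0,2)$, and on each of $\ST$, $\ST'$ it has the form~\eqref{eq:affine}, because $A$ and $\Xi A\Xi^{-1}$ belong to $\cG$.
This defines the inclusion $T^2\rtimes\cG_{p,q}\subset\Diff(\Fol_{p,q})$.

\subsection{Proof of Theorem~\ref{th:lens}}
A) Every $h\in\Diff(\Fol_{p,q})$ preserves both solid tori, so its action on $H_1(\partial\ST)$ belongs to $\cG_{p,q}$.
As in~\eqref{eq:split}, we get $\Diff(\Fol_{p,q})\cong(T^2\rtimes\cG_{p,q})\times\cK_L$, where $\cK_L$ consists of those $h$ which fix $\one$ and act trivially on $H_1(\partial\ST)$.
We have to show that $\cK_L$ is contractible.

Let $h\in\cK_L$.
Corollary~\ref{cor:chart} provides shift functions for $h$ on $\ST$ and, after multiplication by $\Xi^{-1}$, on $\ST'$.
Both vanish at $\one$ and depend continuously on $h$.
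On $T^2\times(0,2)$ we have $h(x)=\tau(x)\cdot x$ for a unique map $\tau$ into $T^2$, and this map is smooth.
Both functions lift $\tau$, so they agree on $\partial\ST$ and form a smooth function on $L$.
Hence $\alpha\mapsto h_\alpha$ is a homeomorphism of
\[
    \cU_L=\{\alpha\in\Ci(L,\bR^2):\alpha(\one)=0,\ J(\alpha)>0\}
\]
onto $\cK_L$.

On the central circle of $\ST'$ the fields $X$, $Y$ are linearly dependent, so the coefficient $(Xa)(Yb)-(Ya)(Xb)$ of $t^2$ in $J(t\alpha)$ vanishes there.
Thus~\eqref{eq:convex} holds for $\alpha_2$ as well as for $\alpha_0$.
It follows that the cone $F$ over any continuous $f\colon\partial B\to\cU_L$ satisfies $F(x)_r\in\cV$ on $\partial(B\times[0,2])$.
Now apply steps (2) and (3) of Section~\ref{sect:proof} on the interval $[0,2]$, with a partition of unity $\rho_0,\dots,\rho_{2n}$.
The terms of~\eqref{eq:G} with $j=0$ and $j=2n$ are zero, and the others vanish near both central circles.
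So $G(x)$ is smooth on $L$, and $x\mapsto G(x)-G(x)(\one)$ extends $f$ to a map $B\to\cU_L$.
By Theorem~\ref{th:Palais}, $\cU_L$ is contractible.

\medskip
B) Let us compute $\cG_{p,q}$.
The matrix $\Xi$ sends $(p,-\mu)$ to $(0,\pm1)$.
Hence $A=\amatr{\eps}{0}{m}{\delta}$ belongs to $\cG_{p,q}$ if and only if
\[
    (\eps p,\ mp-\delta\mu)=\pm(p,-\mu).
\]
For $p=0$ this always holds.
For $p>0$ it means that $mp=(\delta-\eps)\mu$.
The solutions with $\delta=\eps$ are $\pm\amatr1001$.
Since $\mu$ and $p$ are coprime, solutions with $\delta=-\eps$ exist only for $p=1,2$.
In these cases there are exactly two of them, and both have order $2$.
This gives the groups listed in the theorem.

\medskip
C) Let $p>2$ and $q^2\not\equiv\pm1\pmod p$.
Put $\theta=\pi r/4$.
The metric
\[
    d\theta^2+p^{-2}\bigl(\cos^2\theta\;ds^2+\sin^2\theta\;(\mu\,ds+p\,d\phi)^2\bigr)
\]
on $T^2\times(0,2)$ extends to a round metric on $L$, and the group $T^2\rtimes\cG_{p,q}=T^2\rtimes\bZ_2$ preserves it.
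As in~\cite{KM}, we now use two known facts.
For these $p,q$ the isometry group of $L$ is a $2$-dimensional Lie group with two components, \cite[Theorem~2.3]{KalM}, so it coincides with $T^2\rtimes\cG_{p,q}$.
For $p>2$ the inclusion of the isometry group into $\Diff(L)$ is a homotopy equivalence, \cite{HKMR}.
Together with A) this proves the last assertion.
\qed

\end{document}
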